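\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CK}{\mathcal K}
\newcommand{\CD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\opt}{\subset^{opt}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[$(r,D,R)$-diagrams in every dimension]{On $(r,D,R)$-Blaschke-Santal\'o diagrams in every dimension and for every asymmetry of the gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ and $s\in[1,n]$ we give a complete system of inequalities for the inradius, diameter, and circumradius of convex bodies in $\R^n$, measured with respect to gauges of Minkowski asymmetry $s$. The case $s=n$ shows that the diagram of a simplex contains all other $(r,D,R)$-diagrams, which was known only in the plane. The case $s=1$ gives the union of the diagrams of all $n$-dimensional normed spaces. For $s<n$ no single gauge produces the whole union. We also determine the diagrams of the regular hexagon and pentagon, disproving one conjecture of Brandenberg and Gonz\'alez Merino and proving another.
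\end{abstract}

\maketitle

\section{Introduction}

For $n\geq2$, let $\CK^n$ denote the family of compact convex subsets of $\R^n$ with more than one point, and $\CK^n_0$ its centrally symmetric members. A \emph{gauge} is a set $C\in\CK^n$ with non-empty interior, and the second argument of each functional below is always a gauge. The \emph{circumradius} $R(K,C)$ is the least $\rho$ for which $K$ fits into a translate of $\rho C$, the \emph{inradius} $r(K,C)$ is the greatest $\rho$ for which a translate of $\rho C$ fits into $K$, and the \emph{diameter} is $D(K,C)=2\max_{p,q\in K}R([p,q],C)$. We write $r,D,R$ when $K$ and $C$ are clear. The \emph{Minkowski asymmetry} $s(C)=R(-C,C)$ lies in $[1,n]$. It equals $1$ exactly for symmetric gauges and $n$ exactly for simplices \cite{Gr}.

We are interested in the range of the map
\[
f(K,C)=\left(\frac{r(K,C)}{R(K,C)},\frac{D(K,C)}{2R(K,C)}\right).
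\]
The set $f(\CK^n,C)$ is the \emph{$(r,D,R)$-Blaschke-Santal\'o diagram} of $C$. A system of inequalities is \emph{complete} for a diagram if it is valid and each of its solutions is attained.

Santal\'o \cite{Sa} found a complete system for the Euclidean plane. Brandenberg and Gonz\'alez Merino \cite{BG21} began the study of other gauges. They proved that $f(\CK^2,\CK^2)$ is the diagram of a triangle, with the complete system\footnote{The last inequality is quoted in the form proved in \cite[Section 4]{BG21}. In the statement of \cite[Theorem 1.1]{BG21} its right-hand side is misprinted.}
\begin{equation}\label{eq:planar}
D\le 2R,\qquad 4r+2R\le3D,\qquad D(2R-D)\le4rR .
\end{equation}
Planar diagrams for other notions of diameter were studied in \cite{BR}. More recently, Brandenberg, Gonz\'alez Merino, and Runge determined the diagrams of the Euclidean ball \cite{BGR25} and of the cross-polytope \cite{BGR26} in $\R^3$. In \cite{BGR26} they also describe the general shape of the diagram of a normed space, and single out its left boundary, that is, the least inradius for given $D$ and $R$, as the part that is usually missing. To our knowledge, this boundary was unknown for $f(\CK^n,\CK^n)$ when $n\ge3$, and for $f(\CK^n,\CK^n_0)$ in every dimension.

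Our first theorem extends the main result of \cite{BG21} to all dimensions.

\begin{thm}\label{thm:all}
Let $K,C\in\CK^n$. Then $r\ge0$, $D\le2R\le nD$, and $nr+R\le\frac{n+1}2D$. If $(n-1)D<2R$, then $r>0$ and
\begin{equation}\label{eq:all}
\frac{D}{2r}\le n-1+\frac{D}{2R-(n-1)D}.
\end{equation}
This system is complete for $f(\CK^n,\CK^n)$, and $f(\CK^n,\CK^n)=f(\CK^n,S)$ for every $n$-simplex $S$.
\end{thm}

For $n=2$, \eqref{eq:all} is the last inequality in \eqref{eq:planar}. The second theorem is the counterpart for normed spaces.

\begin{thm}\label{thm:sym}
Let $K\in\CK^n$ and $C\in\CK^n_0$. Then $r\ge0$, $\frac{n+1}nR\le D\le2R$, and $r+R\le D$. If $(n-1)D<nR$, then $r>0$ and
\begin{equation}\label{eq:sym}
\frac Dr\le n+\frac{D-R}{nR-(n-1)D}.
\end{equation}
This system is complete for $f(\CK^n,\CK^n_0)$.
\end{thm}

The linear inequalities in both theorems are known \cite{Bo,BG17,BG21,BK15}. The new parts are \eqref{eq:all}, \eqref{eq:sym}, and completeness.

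The two theorems are the extreme cases of our main result, in which the asymmetry of the gauge is prescribed. Fix $s\in[1,n]$ and put
\[
y_1=\frac{n+1}{n(s+1)},\qquad
y_0=\max\left\{\frac{n}{(n-1)(s+1)},\frac1{n-1}\right\}.
\]
For $y\in[y_1,y_0]$ we use the parameters
\[
\theta=\frac1{(s+1)y-1}-(n-1),\qquad \eta=n-\frac1y,\qquad\kappa=n-s,
\]
and for $0\le\kappa\le\eta$ the quantity
\[
\ell(\kappa,\eta)=\min_{0\le\xi\le\kappa}\bigl(\xi^2+(\kappa-\xi)(\eta-\xi)\bigr)
=\begin{cases}\kappa\eta-(\kappa+\eta)^2/8&\text{if }\eta\le3\kappa,\\ \kappa^2&\text{if }\eta\ge3\kappa.\end{cases}
\]
For $y_1\le y<y_0$ define
\[
F(y)=\begin{cases}
\dfrac12\left(n+\dfrac1\theta+\dfrac{s-1}{s+1}(n+\theta)\right)&\text{if }y\le1/s,\\[3mm]
s+\dfrac{\eta-\ell(\kappa,\eta)}{1-\eta}&\text{if }y\ge1/s.
\end{cases}
\]
The second case occurs only for $s>n-1$, and at $y=1/s$ both expressions equal $s+(1/\theta-\theta)/2$. Set $g(y)=y/F(y)$ on $[y_1,y_0)$ and $g(y)=0$ on $[y_0,1]$. Since $F(y)\to\infty$ as $y\to y_0$, the function $g$ is continuous. Finally, let
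\[
\CD_{n,s}=\{(x,y): y_1\le y\le1,\quad x\ge g(y),\quad sx+1\le(s+1)y\}.
\]

\begin{thm}\label{thm:main}
Let $n\ge2$ and $s\in[1,n]$. If $s(C)\le s$, then $f(\CK^n,C)\subset\CD_{n,s}$. Conversely, every point of $\CD_{n,s}$ equals $f(K,C)$ for some $K,C\in\CK^n$ with $s(C)=s$.
\end{thm}

Thus we obtain a complete system for the four functionals $r$, $D$, $R$, and $s(C)$. The curve $x=g(y)$, $y<y_0$, is attained by simplices with at most one non-diametrical edge, with respect to gauges obtained from a simplex by cutting off vertices.

It was shown in \cite{BG21} that $f(\CK^2,\CK^2_0)$ is not the diagram of one symmetric gauge. The same happens in every dimension and for every asymmetry except the largest.

\begin{thm}\label{thm:single}
Let $s(C)\le s\le n$. Then $f(\CK^n,C)=\CD_{n,s}$ if and only if $s=n$ and $C$ is a simplex.
\end{thm}

The left boundaries of the diagrams of the regular hexagon and pentagon are the subject of two conjectures in \cite[Section 5]{BG21}. We settle both.

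\begin{thm}\label{thm:hex}
Let $H$ be a regular hexagon. Then $f(\CK^2,H)$ consists of the segment $[0,1]\times\{1\}$ and the points $(x,D/2)$ with $3/2\le D<2$ and
\[
\min\left\{\frac{D^2-3D+3}{D},\frac{D(3-D)}{3+D}\right\}\le x\le D-1.
\]
\end{thm}

The conjectured boundary is the second term of the minimum. The first term minus the second has the sign of $(2D-3)(D^2-3)$, so the conjecture fails for $3/2<D<\sqrt3$ and holds for $\sqrt3\le D<2$. For the pentagon the conjecture is true.

\begin{thm}\label{thm:pent}
Let $P_5$ be a regular pentagon and $\varphi=(1+\sqrt5)/2$. Then
\[
f(\CK^2,P_5)=\{(x,y):\varphi/2\le y\le1,\quad x\ge\varphi^2y(1-y),\quad(\sqrt5-1)x+1\le\sqrt5\,y\}.
\]
\end{thm}

In Section \ref{sec:prelim} we turn the minimization of the inradius into a problem on stochastic matrices. The passage to an inner and an outer simplex is that of \cite[Lemma 2.2]{BG21}. Sections \ref{sec:small} and \ref{sec:large} solve the matrix problem for $y\le1/s$ and $y\ge1/s$, respectively. Theorems \ref{thm:all}--\ref{thm:single} are proved in Section \ref{sec:main}, and Theorems \ref{thm:hex} and \ref{thm:pent} in Section \ref{sec:polygons}.

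\section{Notation and preliminary results}\label{sec:prelim}

We write $e^i$ for the unit vectors, $\one$ for the all-ones vector, $M^j$ for the $j$-th column of a matrix $M$, and $t_+=\max\{t,0\}$. The three functionals are increasing in $K$, decreasing in $C$, and invariant when the same affine bijection is applied to both sets. For full-dimensional $K$ we have $r(K,C)=1/R(C,K)$. Moreover, $D(K,C)/2$ is the least $y$ with $K-K\subset y(C-C)$, that is, the largest ratio of the widths of $K$ and $C$ in a common direction. The notation $K\opt C$ means that $K\subset C$ and $R(K,C)=1$.

\begin{prop}[{\cite[Theorem 2.3]{BK13}}]\label{prop:opt}
Let $K\subset C$. Then $K\opt C$ if and only if, for some $2\le k\le n+1$, there are points $p^1,\dots,p^k\in K\cap\bd(C)$ and non-zero outer normals $u^j$ of $C$ at $p^j$ with $0\in\conv\{u^1,\dots,u^k\}$.
\end{prop}

If $C$ is a polygon, Carath\'eodory's theorem allows us to take the $u^j$ to be normals of edges, provided that the $p^j$ may coincide.

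We always have $D\le2R$. If $s(C)\le s$, then also
\begin{equation}\label{eq:conc}
sr+R\le\frac{s+1}2D.
\end{equation}
For $s=s(C)$ this is the concentricity inequality of \cite{BG17}, and $(sr+R)/(s+1)$ is non-increasing in $s$. Each diagram is star-shaped \cite[Lemma 2.3]{BG21}: if $K\opt C$ and $t\in[0,1]$, then
\begin{equation}\label{eq:star}
f((1-t)K+tC,C)=(1-t)f(K,C)+t\,(1,1).
\end{equation}

Let $T$ be an $n$-simplex with barycentric coordinates $b_1,\dots,b_{n+1}$. Its positive homothets are the sets $\{z:b_j(z)\ge c_j\text{ for all }j\}$ with $\sum c_j<1$, the ratio being $1-\sum c_j$. Hence
\begin{equation}\label{eq:bary}
R(X,T)=1-\sum_j\min_{z\in X}b_j(z)\qquad\text{for all }X\in\CK^n.
\end{equation}

Let $V=\{v\in\R^k:\sum v_i=0\}$ carry the $\ell_1$-norm. Its unit ball is the convex hull of the vectors $(e^i-e^j)/2$. If all column sums of a $k\times k$ matrix $M$ equal $c$, then $M$ restricts to a linear map $M_V$ of $V$, and
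\[
\tr M_V=\tr M-c,\qquad\|M_V\|=\tfrac12\max_{i,j}\|M^i-M^j\|_1.
\]
In particular, $\|M_V\|\le c$ if $M$ is non-negative. We call a non-negative $M$ \emph{stochastic} if $c=1$. In that case $\|M_V\|$ is Dobrushin's coefficient of ergodicity, whose use for bounding eigenvalues is classical \cite{Se}.

Unless stated otherwise $k=n+1$, and we identify $\R^n$ with $V_1=\{z\in\R^{n+1}:\sum z_i=1\}$. Let $S=\conv\{e^1,\dots,e^{n+1}\}$. The letter $\sigma$ denotes a vector in $(0,1]^{n+1}$ with $\sum\sigma_i=s+1$, and
\[
C_\sigma=\{z\in V_1:0\le z_i\le\sigma_i\text{ for all }i\},\qquad\lambda=\frac{\sigma}{s+1}.
\]
We call a stochastic matrix $A$ \emph{$(\sigma,y)$-admissible} if
\[
A_{ii}=0,\qquad A_{ij}\le y\sigma_i\quad\text{for all }i,j,\qquad\|A_V\|\le y,
\]
and we write $T_A$ for the convex hull of its columns. If $A$ is invertible, the barycentric coordinates of $z$ with respect to $T_A$ are the entries of $A^{-1}z$. So \eqref{eq:bary} gives
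\begin{equation}\label{eq:inr}
\frac1{r(T_A,C_\sigma)}=\sum_j\max_{z\in C_\sigma}\bigl(-A_V^{-1}(z-\lambda)\bigr)_j .
\end{equation}

\begin{lem}\label{lem:model}
\begin{enumerate}[(i)]
\item For all $j\ne k$ there is $z\in C_\sigma$ with $z_j=\sigma_j$ and $z_k=0$. The set $C_\sigma$ is a gauge with $s(C_\sigma)=s$.
\item If $y\le1$, $A$ is $(\sigma,y)$-admissible, and $A_{ij}=y\sigma_i$ for some $i,j$, then $T_A\opt C_\sigma$ and $D(T_A,C_\sigma)=2y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The other coordinates can absorb the remaining mass, since $0\le1-\sigma_j\le s+1-\sigma_j-\sigma_k$. The set $C_\sigma-\lambda=\{w\in V:-\lambda_i\le w_i\le s\lambda_i\}$ has $0$ in its interior, and its negative lies in $s(C_\sigma-\lambda)$. Thus $s(C_\sigma)\le s$. By \eqref{eq:bary}, $s(C_\sigma)\ge R(2\lambda-C_\sigma,S)=1-\sum(2\lambda_i-\sigma_i)=s$.

(ii) We have $T_A\subset C_\sigma\subset S$, and $R(T_A,S)=1$ by \eqref{eq:bary}. Let $v$ be the difference of two columns of $A$, divided by $y$. Then $|v_l|\le\sigma_l$ and $\sum(v_l)_+=\sum(-v_l)_+\le1$. There is $z\in V_1$ with $(-v_l)_+\le z_l\le\sigma_l-(v_l)_+$ for all $l$, because the lower bounds sum to at most $1$ and the upper bounds to at least $s$. Both $z$ and $z+v$ lie in $C_\sigma$. Hence $D(T_A,C_\sigma)\le2y$. Comparing widths in the $i$-th coordinate gives equality.
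\end{proof}

The next lemma shows that it suffices to study these pairs. Its first assertion is the known Jung-type bound of \cite[Theorem 4.1]{BK15}.

\begin{lem}\label{lem:reduction}
Let $s(C)\le s$, $K\opt C$, and $y=D(K,C)/2$. Then $y\ge y_1$. If $y<y_0$, there are $\sigma$ and an invertible $(\sigma,y)$-admissible matrix $A$ such that, after an affine bijection $\R^n\to V_1$,
\[
T_A\subset K\subset C\subset C_\sigma .
\]
In particular, $r(K,C)\ge r(T_A,C_\sigma)$.
\end{lem}

\begin{proof}
Translate $K$ and $C$ so that $-C\subset s(C)C$. Then $0$ is interior to $C$ and $-C\subset sC$. Take $p^j,u^j$ from Proposition \ref{prop:opt}, scaled so that $\langle u^j,p^j\rangle=1$. After discarding superfluous indices, $\sum_{j=1}^k\beta_ju^j=0$ with $\beta_j>0$ and $\sum\beta_j=1$. Define an affine map $a:\R^n\to\R^k$ by $a_i(z)=\beta_i(1-\langle u^i,z\rangle)$, and put $\tau=(s+1)\beta$. Then $\sum a_i=1$, and on $C$ we have $0\le a_i\le\min\{\tau_i,1\}$.

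The $k\times k$ matrix $A$ with columns $a(p^j)$ is stochastic and has zero diagonal. From $p^i-p^j\in y(C-C)$ we get $\|A_V\|\le y$ and
\[
A_{ij}=A_{ij}-A_{ii}\le y\min\{\tau_i,1\}.
\]
So $y\tau\one^T-A$ is non-negative. It has column sums $m=(s+1)y-1$ and acts on $V$ as $-A_V$, whence $\|A_V\|\le m$. Since $\tr A_V=-1$, and each eigenvalue has modulus at most $\|A_V\|$,
\[
1\le\rank(A_V)\cdot\min\{m,y\}.
\]
As $\rank(A_V)\le k-1\le n$, this gives $m\ge1/n$, that is, $y\ge y_1$.

The condition $y<y_0$ says that $\min\{m,y\}<1/(n-1)$, and so forces $\rank(A_V)=n$. Then $k=n+1$, $A$ is invertible, and $a$ maps $\R^n$ bijectively onto $V_1$. Because $\sum\min\{\tau_i,1\}\le s+1\le n+1$, we can choose $\sigma_i\in[\min\{\tau_i,1\},1]$ with $\sum\sigma_i=s+1$.
\end{proof}

\section{The left boundary for $y\le1/s$}\label{sec:small}

In this section $y_1\le y\le\min\{y_0,1/s\}$ and $m=(s+1)y-1$. Then $m\le y$ and $0\le\theta\le1$, with $\theta=0$ only for $y=y_0$. Note that $m(n+\theta)=(s+1)y$. The extremal configuration comes from the block diagonal matrix
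\[
P_\theta=\frac12\begin{pmatrix}1+\theta&1-\theta\\1-\theta&1+\theta\end{pmatrix}\oplus I_{n-1}.
\]

\begin{lem}\label{lem:stoch}
Let $P$ be an invertible stochastic $(n+1)\times(n+1)$ matrix with trace $n+\theta$, where $0<\theta\le1$, and let $Q=P^{-1}$. Then
\[
\sum_iP_{ii}\|Q^i\|_1\le n+\frac1\theta .
\]
Equality holds for $P_\theta$. If $\theta<1$, it holds only for $P_\theta$, up to a permutation of the indices.
\end{lem}

\begin{proof}
Put $c_i=\|Q^i\|_1$, $d_i=1-P_{ii}=\sum_{l\ne i}P_{li}$, and $\delta=\sum d_i=1-\theta$. Order the indices so that $c_1\ge c_2\ge\dots$, and let $a=d_1$ and $b=\delta-a\ge d_2$. From $QP=I$ we get
\[
P_{ii}c_i\le1+\sum_{l\ne i}P_{li}c_l .
\]
For $i=1,2$ this yields
\[
c_1\le1+a(c_1+c_2),\qquad c_2\le1+d_2(c_1+c_2)\le1+b(c_1+c_2),
\]
so $c_1+c_2\le2/\theta$. Summing over all $i$ and using these three bounds,
\begin{align*}
\sum_iP_{ii}c_i&\le n+1+ac_2+bc_1\le n+1+\delta+2ab(c_1+c_2)\\
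&\le n+1+\delta+\frac{\delta^2}\theta=n+\frac1\theta .
\end{align*}
For $P_\theta$ we have $c_1=c_2=1/\theta$ and $c_i=1$ for $i\ge3$, which gives equality.

Conversely, equality with $\delta>0$ forces $a=b=\delta/2$ and $c_1+c_2=2/\theta$, and hence $d_2=b$ and $c_1=c_2=1/\theta$. For $i\ge3$ it follows that $P^i=e^i$ and $c_i=1<c_2$. Equality in $\sum_{l\ne1}P_{l1}c_l\le ac_2$ now gives $P_{21}=a$, and likewise $P_{12}=b$.
\end{proof}

\begin{prop}\label{prop:small}
\begin{enumerate}[(i)]
\item If $y<y_0$ and $A$ is invertible and $(\sigma,y)$-admissible, then $r(T_A,C_\sigma)\ge g(y)$. For $\theta<1$, equality implies $A=y\sigma\one^T-mP_\theta$ after a permutation of the indices.
\item There are $\sigma$ and $A$ with $f(T_A,C_\sigma)=(g(y),y)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The matrix $P=(y\sigma\one^T-A)/m$ is stochastic, with $P_{ii}=(n+\theta)\lambda_i$ and $P_V=-A_V/m$. So it is invertible and has trace $n+\theta$. Let $Q=P^{-1}$. Every $w\in C_\sigma-\lambda$ satisfies $-\lambda_i\le w_i\le s\lambda_i$, and therefore
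\begin{equation}\label{eq:box}
(Qw)_j\le\sum_i\lambda_i\left(\frac{s+1}2|Q_{ji}|+\frac{s-1}2Q_{ji}\right).
\end{equation}
The columns of $Q$ sum to $1$, and $y/m=(n+\theta)/(s+1)$. Hence \eqref{eq:inr} and Lemma \ref{lem:stoch} give
\[
\frac y{r(T_A,C_\sigma)}\le\frac12\left(\sum_iP_{ii}\|Q^i\|_1+\frac{s-1}{s+1}(n+\theta)\right)\le F(y).
\]
The assertion on equality also follows from Lemma \ref{lem:stoch}.

(ii) Take $P=P_\theta$, $\sigma_i=mP_{ii}/y$, and $A_{ij}=m(P_{ii}-P_{ij})$. Then $\sigma_i\in(0,1]$ and $\sum\sigma_i=s+1$. The matrix $A=y\sigma\one^T-mP$ is stochastic with zero diagonal, and $\|A_V\|\le m\le y$. So it is admissible. Also $A_{31}=y\sigma_3$, and Lemma \ref{lem:model}(ii) gives $R=1$ and $D=2y$.

If $\theta=0$, then $A^1=A^2$ and $r=0$. If $\theta>0$, each row of $Q$ has one positive and at most one negative entry. By Lemma \ref{lem:model}(i), equality in \eqref{eq:box} is then attained for every $j$. Thus $r=g(y)$.
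\end{proof}

\section{The left boundary for $y\ge1/s$}\label{sec:large}

In this section $s>n-1$ and $1/s\le y\le y_0=1/(n-1)$. Thus $0\le\kappa\le\eta\le1$ and $\kappa<1$. Given $\sigma$ and $A$, put
\[
\kappa_i=1-\sigma_i,\qquad E=\one\one^T-I-A/y,\qquad N=(I+E)_V=-A_V/y.
\]
Then $\sum\kappa_i=\kappa$, and $A$ is $(\sigma,y)$-admissible if and only if
\begin{equation}\label{eq:E}
E_{ii}=0,\qquad E_{ij}\ge\kappa_i\quad(j\ne i),\qquad\sum_iE_{ij}=\eta,\qquad\|N\|\le1 .
\end{equation}
If $\eta<1$, then $Q=(I+E)^{-1}$ exists and has column sums $1/(1+\eta)$. Hence $\tr N^{-1}=\tr Q-\sum_j(Q\lambda)_j$, and \eqref{eq:inr} becomes
\begin{equation}\label{eq:inrE}
\frac y{r(T_A,C_\sigma)}=\tr N^{-1}-\sum_j\min_{z\in C_\sigma}\sum_{k\ne j}z_k(Q_{jj}-Q_{jk}).
\end{equation}

We begin with the pairs that will turn out to be extremal.

\begin{lem}\label{lem:example}
There are $\sigma$ and $A$ with $T_A\opt C_\sigma$, $D(T_A,C_\sigma)=2y$, and $r(T_A,C_\sigma)\le g(y)$.
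\end{lem}

\begin{proof}
Let $\xi$ attain the minimum defining $\ell(\kappa,\eta)$. Put $\kappa_1=\xi$, $\kappa_2=\kappa-\xi$, and $\kappa_j=0$ for $j\ge3$. Let
\[
E_{12}=E_{21}=\eta,\qquad E_{1j}=\xi,\qquad E_{2j}=\eta-\xi\quad(j\ge3),
\]
and let all other entries be $0$. For $i,j\ge3$ the map $N$ fixes $e^i-e^j$, and with $v=e^1-e^2$ we have
\[
Nv=(1-\eta)v,\quad N(e^1-e^j)=e^1-e^j-\xi v,\quad N(e^2-e^j)=e^2-e^j+(\eta-\xi)v.
\]
All these vectors have norm at most $2$, so \eqref{eq:E} holds. Since $A_{31}=y\sigma_3$, Lemma \ref{lem:model}(ii) gives the values of $R$ and $D$. If $\eta=1$, then $A^1=A^2$ and $r=0$.

If $\eta<1$, the formulas above give
\[
\tr N^{-1}=n+\frac\eta{1-\eta},\qquad Q_{11}-Q_{13}=1+\frac\xi{1-\eta},\qquad Q_{22}-Q_{23}=1+\frac{\eta-\xi}{1-\eta}.
\]
In \eqref{eq:inrE} choose $z=\sigma_je^j+\kappa_je^3$ for $j=1,2$ and $z=e^j$ for $j\ge3$. This shows that $y/r\ge n-\kappa+(\eta-\ell(\kappa,\eta))/(1-\eta)=F(y)$.
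\end{proof}

For the lower bound we use the following fact. Suppose that $X$ acts on a $d$-dimensional real normed space, with $\|X\|\le1$ and $\tr X=d-t$ for some $t<1$. Its eigenvalues $\zeta_i$ satisfy $|\zeta_i|\le1$, so the numbers $a_i=1-\operatorname{Re}\zeta_i$ are non-negative and sum to $t$. In particular, the real eigenvalues are positive, and
\begin{equation}\label{eq:det}
\det X=\prod|\zeta_i|\ge\prod(1-a_i)\ge1-t .
\end{equation}

For the rest of the section let $E$ satisfy \eqref{eq:E} with $\eta<1$. Then $\tr N=n-\eta$. Let $\zeta_i$ and $a_i$ refer to $X=N$, and put
\[
\Delta=\det N,\qquad\mu=\max\{\eta/2,a_1,\dots,a_n\},\qquad\nu=\eta-\mu,\qquad\varepsilon_j=\min_{k\ne j}E_{jk}.
\]
Thus $0\le\nu\le\mu$ and $\varepsilon_j\ge\kappa_j$.

\begin{lem}\label{lem:cofactor}
For all $j\ne k$ we have $Q_{jj}-Q_{jk}\ge(1-\eta+\varepsilon_j)/\Delta$.
\end{lem}

\begin{proof}
In the basis $e^l-e^k$, $l\ne k$, of $V$, the coordinates of $v$ are the $v_l$, $l\ne k$. The matrix of $N$ in this basis has diagonal entries $1-E_{lk}$, and the $j$-th diagonal entry of its inverse is $Q_{jj}-Q_{jk}$. By Cramer's rule, $Q_{jj}-Q_{jk}=\det N'/\Delta$, where $N'$ arises by deleting row and column $j$.

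The matrix $N'$ represents $\Pi\circ N$ on $\{v\in V:v_j=0\}$, where $\Pi v=v-v_j(e^j-e^k)$. Since $\|\Pi\|\le1$, we have $\|N'\|\le1$. Moreover, $\tr N'=n-1-(\eta-E_{jk})$. So \eqref{eq:det} gives $\det N'\ge1-\eta+E_{jk}$.
\end{proof}

\begin{lem}\label{lem:spectral}
For every $\alpha\le\eta-\eta^2/2$,
\[
\tr N^{-1}-\frac\alpha\Delta\le n+\frac{\eta-\alpha-2\mu\nu}{1-\eta}.
\]
\end{lem}

\begin{proof}
Since $\Delta\ge1-\eta$, it suffices to treat $\alpha=\eta-\eta^2/2$. The right-hand side is then $n+B$, where $B=(\mu-\nu)^2/(2(1-\eta))\ge0$.

Put $w_i=1/|\zeta_i|$, $w=\prod w_i=1/\Delta$, and $w_*=1/(1-\mu)$, so that $1\le w_i\le w_*$. We apply the majorization inequality for convex functions \cite{HLP} twice. First, $(a_i)$ is majorized by $(\mu,\nu,0,\dots,0)$. By \eqref{eq:det} this gives
\[
1\le w\le\frac1{(1-\mu)(1-\nu)}\le w_*^2.
\]
Second, $(\log w_i)$ is majorized by $(\log w,0,\dots,0)$ if $w\le w_*$, and by $(\log w_*,\log(w/w_*),0,\dots,0)$ otherwise. Hence
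\[
\tr N^{-1}-n\le\sum(w_i-1)\le h(w):=\begin{cases}w-1&\text{if }w\le w_*,\\w_*+w/w_*-2&\text{if }w\ge w_*.\end{cases}
\]
The function $h(w)-\alpha w$ is piecewise affine, so we need to compare it with $B$ at three points only. At $w=1$ its value is $-\alpha\le0$. At $w=w_*$ its value is $(\eta^2/2-\nu)/(1-\mu)$, and
\[
B-\frac{\eta^2/2-\nu}{1-\mu}=\frac{\nu\bigl((1-\eta)^2+(1-2\mu)^2\bigr)}{2(1-\eta)(1-\mu)}\ge0.
\]
At $w=1/((1-\mu)(1-\nu))$ its value is $(\mu-\nu)^2/(2(1-\mu)(1-\nu))\le B$.
\end{proof}

The last lemma shows that the terms gained in Lemmas \ref{lem:cofactor} and \ref{lem:spectral} cannot both be small. The choice $\xi=\kappa/2$ in the definition of $\ell$ gives
\begin{equation}\label{eq:ell}
\ell(\kappa,\eta)\le\kappa\eta/2\le\eta^2/2 .
\end{equation}

\begin{lem}\label{lem:tradeoff}
We have $\sum_j\kappa_j\varepsilon_j+2\mu\nu\ge\ell(\kappa,\eta)$.
\end{lem}

\begin{proof}
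If $\mu=\eta/2$, this follows from \eqref{eq:ell}. Let $\mu>\eta/2$. The eigenvalue $\zeta_i$ with $a_i=\mu$ is real, since otherwise its conjugate would give $\sum a_i\ge2\mu>\eta$. So $\mu$ is an eigenvalue of $-E_V$.

For distinct $j,k,l$, the positive coordinates of $N(e^l-e^k)$ sum to at most $1$. Its $l$-th coordinate is $1-E_{lk}$ and its $j$-th coordinate is $E_{jl}-E_{jk}$. Hence
\begin{equation}\label{eq:triangle}
E_{jl}\le E_{jk}+E_{lk}.
\end{equation}
Below we use only the eigenvalue $\mu$, \eqref{eq:triangle}, and the first three conditions in \eqref{eq:E}. These are homogeneous, as is the claim. We may therefore rescale so that $\eta=1$. Then $\kappa\le1$, $\mu+\nu=1$, and $\nu<1/2$.

\emph{Step 1: a left eigenvector.} There is a non-constant $\phi\in\R^{n+1}$ with $-\phi^TEv=\mu\phi^Tv$ for all $v\in V$. In other words, $\phi^TE^l+\mu\phi_l$ does not depend on $l$. This property survives scaling $\phi$ and adding multiples of $\one$. After renumbering we may assume that $\max\phi_l=\phi_1=1$ and $\min\phi_l=\phi_2=0$. Put $\psi=\one-\phi$. Exchanging $\phi$ with $\psi$ and $1$ with $2$ if necessary, we may also assume $\kappa_1\ge\kappa_2$. For all $l$,
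\[
\phi^TE^l=\phi^TE^1+\mu\psi_l,\qquad\psi^TE^l=\psi^TE^2+\mu\phi_l .
\]
Adding these gives $\nu=\phi^TE^1+\psi^TE^2$. With $\rho=\sum_{l\ge3}\kappa_l$, this reads
\begin{equation}\label{eq:nu}
\nu-\rho=\sum_{l\ge3}\bigl(\phi_l(E_{l1}-\kappa_l)+\psi_l(E_{l2}-\kappa_l)\bigr)\ge0 .
\end{equation}
For $l\ge3$ we also obtain $\mu\psi_l\ge E_{1l}-\nu$ and $\mu\phi_l\ge E_{2l}-\nu$. Hence
\begin{equation}\label{eq:phi}
\mu\phi_l,\ \mu\psi_l\ge\kappa_2-c,\qquad\text{where }c=\min\{\kappa_2,\nu\}.
\end{equation}

\emph{Step 2: the case $\nu\ge1/6$.} By $t^2\ge t/2-1/16$ and \eqref{eq:nu},
\[
\sum_j\kappa_j\varepsilon_j\ge\kappa_1^2+\kappa_2^2\ge\frac{\kappa-\nu}2-\frac18.
\]
The concave function $2\nu(1-\nu)-\nu/2-1/8$ is positive at $\nu=1/6$ and at $\nu=1/2$. So $\sum\kappa_j\varepsilon_j+2\mu\nu\ge\kappa/2\ge\ell(\kappa,1)$.

\emph{Step 3: the case $\nu\le1/6$.} We first show that
\begin{equation}\label{eq:E12}
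E_{12}+E_{21}\le1+\varepsilon_1+\varepsilon_2 .
\end{equation}
Let $\varepsilon_1=E_{1k}$ and $\varepsilon_2=E_{2l}$, with $k\ne1$ and $l\ne2$. If $k=2$ or $l=1$, then \eqref{eq:E12} holds because all entries are at most $1$. If $k=l$, it follows from $E_{12}\le E_{1k}+E_{2k}$. Otherwise $1,2,k,l$ are distinct, and \eqref{eq:triangle} gives
\[
E_{12}\le\varepsilon_1+E_{2k}\le\varepsilon_1+E_{2l}+E_{kl},\qquad E_{21}\le\varepsilon_2+E_{1l}.
\]
Since $E_{1l}+E_{2l}+E_{kl}\le1$, this proves \eqref{eq:E12}.

Put $\gamma=1-\varepsilon_1-\varepsilon_2\le1-2\kappa_2$. The non-negative numbers $E_{l1}-\kappa_l$ and $E_{l2}-\kappa_l$, $l\ge3$, have total sum $2-E_{12}-E_{21}-2\rho$, which is at least $\gamma-2\rho$ by \eqref{eq:E12}. So \eqref{eq:nu} and \eqref{eq:phi} give $\mu(\nu-\rho)\ge(\kappa_2-c)(\gamma-2\rho)$, and therefore
\[
\gamma\kappa_2+\tfrac23\rho\le(1-2\kappa_2)c+\mu(\nu-\rho)+\bigl(2\kappa_2+\tfrac23\bigr)\rho .
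\]
Regard the right-hand side as an affine function of $\rho\in[0,\nu]$. At $\rho=0$ it is at most $(1-c)c+\mu\nu\le2\mu\nu$. At $\rho=\nu$ it is at most $\frac53\nu\le2\mu\nu$, because $2\kappa_2\le1$ and $\mu\ge5/6$. Thus $2\mu\nu\ge\gamma\kappa_2+\frac23\rho$. Using $\varepsilon_1\ge\kappa_1\ge\kappa_2$, we conclude that
\begin{align*}
\sum_j\kappa_j\varepsilon_j+2\mu\nu
&\ge\kappa_1\varepsilon_1+\kappa_2(1-\varepsilon_1)+\tfrac23\rho\\
&\ge\kappa_1^2+\kappa_2(1-\kappa_1)+\tfrac23\rho
\ \ge\ \ell(\kappa-\rho,1)+\tfrac23\rho .
\end{align*}
The derivative of $t\mapsto\ell(t,1)$ is $2t$ on $[0,1/3]$ and $(3-t)/4$ on $[1/3,1]$, so it never exceeds $2/3$. The last expression is therefore at least $\ell(\kappa,1)$.
\end{proof}

\begin{prop}\label{prop:large}
If $y<y_0$ and $A$ is $(\sigma,y)$-admissible, then $r(T_A,C_\sigma)\ge g(y)$. For every $y\in[1/s,y_0]$ there are $\sigma$ and $A$ with $f(T_A,C_\sigma)=(g(y),y)$.
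\end{prop}

\begin{proof}
Let $\ell=\ell(\kappa,\eta)$ and $\alpha=\kappa(1-\eta)+\min\{\ell,\sum\kappa_j\varepsilon_j\}$. By \eqref{eq:ell} we have $\alpha\le\eta-\eta^2/2$, and by Lemma \ref{lem:tradeoff} we have $\alpha+2\mu\nu\ge\kappa(1-\eta)+\ell$. Every $z\in C_\sigma$ satisfies $\sum_{k\ne j}z_k\ge\kappa_j$. So \eqref{eq:inrE} and Lemmas \ref{lem:cofactor} and \ref{lem:spectral} yield
\[
\frac y{r(T_A,C_\sigma)}\le\tr N^{-1}-\frac\alpha\Delta\le n+\frac{\eta-\alpha-2\mu\nu}{1-\eta}\le n-\kappa+\frac{\eta-\ell}{1-\eta}=F(y).
\]
The second assertion now follows from Lemma \ref{lem:example}.
\end{proof}

\section{The maximal diagrams -- proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s(C)\le s$ and $f(K,C)=(x,y)$, where we may assume $K\opt C$. We have $y\le1$, and \eqref{eq:conc} gives $sx+1\le(s+1)y$. Lemma \ref{lem:reduction} gives $y\ge y_1$ and, together with Propositions \ref{prop:small} and \ref{prop:large}, also $x\ge g(y)$. So $(x,y)\in\CD_{n,s}$.

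For the converse we first show that each point $(g(y),y)$, $y\in[y_1,1]$, is attained with a gauge $C_\sigma$, which has asymmetry $s$ by Lemma \ref{lem:model}. For $y\le y_0$ this is contained in the two propositions. The polytope $T$ they provide for $y=y_0$ is lower-dimensional. Let $L\subset T$ be a segment. The sets $(1-t)T+tL$, $t\in[0,1]$, have inradius $0$, and their ratio $D/(2R)$ moves continuously from $y_0$ to $1$.

Now take a point of $\CD_{n,s}$ other than $(1,1)$, and consider the ray from $(1,1)$ through it. Let $(x,y)$ be the last point of this ray in the compact set $\CD_{n,s}$. The inequalities $y\le1$ and $sx+1\le(s+1)y$ hold along the whole ray, so $x=g(y)$ or $y=y_1$. In the latter case $g(y_1)=1/(ns)$ and $x\le1/(ns)$, so again $x=g(y)$. By \eqref{eq:star}, the whole segment from $(x,y)$ to $(1,1)$ is attained with the same gauge as $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:all} and \ref{thm:sym}]
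For $s=n$ we have $y_1=1/n$, $y_0=1/(n-1)$, and $\kappa=\ell=0$. Hence $F(y)=n-1+1/(1-\eta)$, and $x\ge g(y)$ is \eqref{eq:all}. Every gauge has asymmetry at most $n$, and the only gauge $C_\sigma$ with $s=n$ is the simplex $S$. This proves Theorem \ref{thm:all}.

For $s=1$ we have $y_1=(n+1)/(2n)$, $y_0=n/(2(n-1))$, and $2F(y)=n+1/\theta$, where $\theta=(nR-(n-1)D)/(D-R)$. This proves Theorem \ref{thm:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $s=n$. Simplices have the diagram $\CD_{n,n}$ by Theorem \ref{thm:all}. Conversely, if $f(\CK^n,C)$ contains a point with $y=1/n$, then Lemma \ref{lem:reduction}, applied with $s(C)$ in place of $s$, gives $s(C)=n$. So $C$ is a simplex.

Let $s<n$. The interval $J=(y_1,\min\{y_0,1/s\})$ is non-empty. We show that $(g(y),y)\in f(\CK^n,C)$ for only countably many $y\in J$. For such a $y$, Lemma \ref{lem:reduction} and Proposition \ref{prop:small} provide affine coordinates in which
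\[
T_A\opt C\subset C_\sigma,\qquad A=y\sigma\one^T-mP,\qquad P=P_\theta,\qquad0<\theta<1 .
\]
The linear functionals $\omega_l(v)=v_l/\sigma_l$ satisfy $|\omega_l|\le1$ on $B=C-C$. The points $q^{ij}=(A^j-A^i)/y$ lie in $B$, and since $y\sigma_l=mP_{ll}$,
\[
\omega_l(q^{ij})=(P_{li}-P_{lj})/P_{ll}.
\]

Fix $i\ge3$. The $n$ affinely independent points $q^{ij}$, $j\ne i$, satisfy $\omega_i=1$. Hence $\{\omega_i=1\}$ supports $B$ in an $(n-1)$-dimensional face, and this face determines $\omega_i$. The points $q^{i1}$ and $q^{i2}$ lie on the line
\[
L_i=\{v\in V:\omega_i(v)=1,\ \omega_l(v)=0\text{ for all }l\ge3\text{ with }l\ne i\}.
\]
Moreover, $\omega_1(q^{i1})=-1<\omega_1(q^{i2})$ and $\omega_2(q^{i2})=-1<\omega_2(q^{i1})$. So $B\cap L_i=[q^{i1},q^{i2}]$.

The vector $q^{i2}-q^{i1}=(A^2-A^1)/y$ is the same for all $i\ge3$. Thus the $n-1$ faces, together with the choice of one endpoint of $B\cap L_3$ as $q^{31}$, determine the simplex
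\[
(T_A-A^1)/y=\conv\{0,\ q^{32}-q^{31},\ -q^{31},\dots,-q^{n+1,1}\}
\]
in the original space. They therefore determine its circumradius, which is $1/y$. As $B$ has only countably many $(n-1)$-dimensional faces, only countably many $y$ occur.
\end{proof}

\section{The regular hexagon and the regular pentagon}\label{sec:polygons}

In both proofs we push the vertices of a triangle to the ends of their ranges. This is an instance of the quasiconcavity of the inradius established in \cite[Theorem 1.2]{BGR25}. Here it can be read off from explicit formulas.

\begin{proof}[Proof of Theorem \ref{thm:hex}]
We may take $H=C_\sigma$ with $n=2$, $s=1$, and $\sigma=\frac23\one$. Its vertices are $\lambda+\frac13(e^i-e^j)$, $i\neq j$. Let $K\opt H$ have diameter $D<2$. Then $K$ does not meet two opposite edges of $H$, so by Proposition \ref{prop:opt} it meets three alternating edges. By symmetry these are the edges $z_i=0$. Hence $K\supset T_A$ for a stochastic matrix $A$ with zero diagonal, whose entries are at most $D/3$ by comparison of widths. It follows that $D\ge3/2$ and
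\[
A=\frac D3(\one\one^T-I-qE),\qquad q=2-\frac3D\in\Bigl[0,\frac12\Bigr),
\]
for some stochastic matrix $E$ with zero diagonal.

We have $\tr E_V=-1$ and $\det E_V=\det E=E_{21}E_{32}E_{13}+E_{12}E_{23}E_{31}\ge0$. By the Cayley--Hamilton theorem, $(I+qE_V)^{-1}=((1-q)I-qE_V)/(1-q+q^2\det E)$. So \eqref{eq:inr} gives
\[
\frac D{r(T_A,H)}=\frac{3(1-q)+q\sum_j\max_kE_{jk}}{1-q+q^2\det E}.
\]
In each column of $E$ separately, the numerator is convex and the denominator is affine and positive. The quotient is therefore maximal at some $E$ with entries in $\{0,1\}$. If this $E$ is a cyclic permutation matrix, the quotient is $3/(1-q+q^2)$ and $r=(D^2-3D+3)/D$. Otherwise $E$ has exactly one zero row, the quotient is $(3-q)/(1-q)$, and $r=D(3-D)/(3+D)$. This proves the lower bound, and the upper bound is \eqref{eq:conc}.

For both types of $E$, the matrix $A$ has an entry $D/3$ and satisfies $\|A_V\|\le\frac D3(1+q)=D-1\le D/2$. By Lemma \ref{lem:model}(ii), $T_A\opt H$ and $D(T_A,H)=D$. So the lower bound is attained. The two bounds coincide at $D=3/2$, and segments are mapped to $(0,1)$. The rest of the stated set is filled by \eqref{eq:star}, as in the proof of Theorem \ref{thm:main}.
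\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pent}]
After an affine map, $P_5$ has the vertices $(0,0)$, $(1,0)$, $(\varphi,1)$, $(1,\varphi)$, $(0,1)$. Let $K\opt P_5$, and write $y=D/2=1-t/\varphi^2$ with $t\ge0$. By Proposition \ref{prop:opt} and the symmetry of $P_5$, we may assume that $K$ contains the convex hull $T$ of
\[
(a,0),\qquad(0,b),\qquad(u,v)=\Bigl(1+\frac{1-c}\varphi,\,1+\frac c\varphi\Bigr)
\]
for some $a,b,c\in[0,1]$. Note that $u+v=\varphi^2$. Comparing widths for the functionals $z_1+z_2$, $z_1$, and $z_2$ gives $a,b\ge t$ and $t\le c\le1-t$. In particular, $t\le1/2$, that is, $y\ge\varphi/2$.

Put $x_0=\varphi^2y(1-y)=t(1-t/\varphi^2)\le\varphi/4$. We show that $r(T,P_5)\ge x_0$, and may assume $t>0$. Twice the area of $T$ is $av+bu-ab$. The outer normals of $T$, scaled by the edge lengths, are $(-b,-a)$, $(v,a-u)$, and $(b-v,u)$. The support function of $P_5$ takes at them the values $0$, $v+(a+c-1)_+$, and $u+(b-c)_+$. So \eqref{eq:bary} yields
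\[
r(T,P_5)=\frac{av+bu-ab}{\varphi^2+(a+c-1)_++(b-c)_+}.
\]
Let $G(a,b)$ be the numerator minus $x_0$ times the denominator. It is concave in each variable, so it suffices to check $G\ge0$ at the corners of $[t,1]^2$. We have $G(t,t)=0$ and $G(1,1)=\varphi-x_0(\varphi^2+1)>0$. Since $x_0<1/\varphi$ and $c\ge t$,
\[
G(t,1)=1+(1-c)\Bigl(\frac1\varphi-x_0\Bigr)+\frac{tc}\varphi-\varphi^2t+t^2\ge(1-t)(1-\varphi t)>0.
\]
The value $G(1,t)$ is positive by symmetry. The remaining inequality of the theorem is \eqref{eq:conc} with $s=s(P_5)=\sqrt5-1$.

For $t\in[0,1/2]$ let $T_t$ be the set $T$ with $a=b=t$ and $c=1/2$, as proposed in \cite{BG21}. Then $T_t\opt P_5$ and $r(T_t,P_5)=x_0$. For the five edge normals of $P_5$, the ratios of the widths of $T_t$ and $P_5$ are $y$, twice $\varphi/2$, and twice $(\varphi/2+t)/\varphi^2\le1/2$. Up to sign, these are all the edge normals of $P_5-P_5$. Hence $f(T_t,P_5)=(x_0,y)$.

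Finally, $T_{1/2}$ lies in the pentagon $K_1$ spanned by the midpoints of the edges of $P_5$. This is a translate of $-P_5/s$, so $f(K_1,P_5)=(1/s^2,\varphi/2)$, where equality holds in \eqref{eq:conc}. The convex combinations of $T_{1/2}$ and $K_1$ all have $R=1$ and $D=\varphi$. By continuity they fill the boundary on the line $y=\varphi/2$, and \eqref{eq:star} fills the rest of the stated set.
\end{proof}

\end{document}
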